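\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A half-plane theorem for capillary graphs]{A half-plane theorem for the capillary overdetermined problem with arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\dv\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)+f(u)=0$ with zero Dirichlet data and constant nonzero Neumann data, in a planar $C^1$ domain $\Omega$ whose boundary is unbounded and connected. For every locally Lipschitz $f$, we prove that $\Omega$ is a half-plane and $u$ is one-dimensional. Lian and Sicbaldi obtained this conclusion assuming that $u$ is bounded, that $\nabla u$ is bounded, and that $f$ has a primitive satisfying a sign condition. We remove all three assumptions. We also determine the functions $f$ for which a solution exists, which answers a question of those authors.
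\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The surface of a liquid at rest meets a vertical wall at a fixed angle, and its mean curvature is a function of the height. This function is affine when gravity is the only external force \cite{Finn}. If the liquid is also required to reach the same level all along the wall, one arrives at the \emph{general capillary overdetermined problem}
\begin{equation}\label{P}
\begin{cases}
\dv\Big(\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Big)+f(u)=0&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0,\quad \partial_\nu u=\kappa&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the exterior unit normal and $\kappa$ is a constant. For bounded $\Omega$, Serrin \cite{Serrin} showed that only balls can occur. Exterior domains were studied by Reichel \cite{Reichel} and Sirakov \cite{Sirakov}. We are concerned with an infinite wall, that is, with a planar domain bounded by one unbounded curve. A solution is called \emph{parallel} if it depends only on the distance to a line.

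With the Laplacian in place of the mean curvature operator, this situation belongs to a conjecture of Berestycki, Caffarelli and Nirenberg \cite{BCN}. Ros, Ruiz and Sicbaldi \cite{RRS} settled it for bounded solutions: if $\kappa\ne0$ and $f$ is locally Lipschitz, then $\Omega$ is a half-plane. For problem \eqref{P}, Lian and Sicbaldi \cite{LS} proved the following.

\medskip
\noindent\textbf{Theorem LS.} Suppose that the $C^1$ domain $\Omega\subset\R^2$ has unbounded connected boundary, that $f\in C^1$, $\kappa\neq0$, and that $u\in C^3$ solves \eqref{P}. If
\begin{enumerate}
\item[(a)] $u$ is bounded,
\item[(b)] $\nabla u$ is bounded,
\item[(c)] $f$ has a primitive $F\le0$ with $F(0)\ge(1+\kappa^2)^{-1/2}-1$,
\end{enumerate}
then $\Omega$ is a half-plane and $u$ is parallel.
\medskip

They showed that (b) follows from (a) when $f'\le0$, and they asked whether a solution can exist when (c) fails \cite[Remark 1.2]{LS}. The other results we know of restrict the nonlinearity or the domain. Cui \cite{Cui} treated $f\equiv0$, and Lai \cite{Lai} its analogue for maximal graphs. Colombo, Mari and Rigoli \cite{CMR} treated constant $f$ on Lipschitz epigraphs. Colombo, Farina, Magliaro, Mari and Rigoli \cite{CFMMR} obtained the half-plane for \emph{stable} solutions, when some component of $\nu$ does not change sign. They assume in addition that $u$ is bounded, or that $f(u)$ is bounded and one of $f(u)$, $f'(u)$ is nonpositive. Their results also cover sign-changing solutions and disconnected boundaries, which we do not consider.

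Our main result is that none of (a), (b), (c) is needed.

\begin{theorem}\label{Tmain}
Let $\Omega\subset\R^2$ be a $C^1$ domain with unbounded connected boundary, let $f:[0,\infty)\to\R$ be locally Lipschitz, and let $\kappa\ne0$. If $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ solves \eqref{P}, then $\Omega$ is a half-plane and $u$ is parallel.
\end{theorem}

Since $u>0$, we can write $\kappa=-\tan\alpha$ with $0<\alpha<\pi/2$. Set
\[
G(t)=\cos\alpha+\int_0^tf .
\]

\begin{corollary}\label{cor}
Problem \eqref{P} is solvable in some domain as in Theorem \ref{Tmain} if and only if there is $L\in(0,\infty]$ such that
\begin{equation}\label{exist}
0<G<1\ \text{ on }[0,L),\qquad \int_0^L\frac{G}{\sqrt{1-G^2}}=+\infty .
\end{equation}
In that case $\sup u=L$ and, up to a rigid motion, $u$ is given on $\{y>0\}$ by $y=\int_0^{u}G/\sqrt{1-G^2}$.
\end{corollary}

\begin{remark}
By \eqref{exist}, the primitive $F=G-1$ is negative on the range of $u$, and $F(0)=(1+\kappa^2)^{-1/2}-1$. Thus (c) is necessary for existence, as conjectured in \cite{LS}, provided that the sign of $F$ is read on the range of $u$. This proviso is unavoidable, since $f$ can be changed freely outside that range. Conditions (a) and (b) are not necessary: for $f(t)=-(1+t)^{-2}\cos\alpha$, both $u$ and $|\nabla u|$ grow exponentially.
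\end{remark}

\begin{remark}
A piece of a circular cylinder over a strip shows that $\partial\Omega$ must be assumed connected. A spherical cap times $\R^{n-2}$ shows that the statement fails in $\R^n$ for $n\ge3$. If $f(0)\ge0$, then $\kappa\ne0$ is automatic by Hopf's lemma. The case $\kappa=0$, $f(0)<0$ is excluded in \cite{RRS,LS}, and we do not settle it either.
\end{remark}

The outline of the proof comes from \cite{RRS}. Moving lines show that either $u$ is monotone or $\Omega$ contains a tangent half-plane. In the second case one finds a parallel solution at infinity and slides radial functions under $u$. Two difficulties have to be overcome. First, without (b), translates of $u$ need not converge as functions. We take limits of the graphs instead, and allow vertical tangent planes. The reflection argument for these limits is a version of the tilted moving plane method \cite{KKS,RS,RRS,DS}.

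Second, without (a), there may be no radial function to slide, and $f(u)$ is not controlled. Here we use a system of Cauchy--Riemann type, in which $f$ does not appear, linking the $P$-function of \cite{LS} to the argument of $\nabla u$. It is one component of the first order equation for the Gauss map that underlies \cite{Kenmotsu}. For semilinear equations, the argument of the gradient was used in a similar spirit in \cite{HN}. The system yields a Modica type estimate \cite{Modica} and a Liouville theorem. It also yields an area bound, by an idea from Simon's work on graphs with quasiconformal Gauss map \cite{Simon}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s2} introduces the first order system, and Section \ref{s3} collects the consequences of the moving plane method. Section \ref{s4} contains the Modica type estimate and the Liouville theorem. In Section \ref{s5} we bound the curvature of the graph at bounded heights and prove a compactness result. This is used in Section \ref{s6} to build a parallel solution. Theorem \ref{Tmain} and Corollary \ref{cor} are proved in Section \ref{s7}.

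\section{The $P$-function and the direction of the gradient}\label{s2}

From now on $\Omega$ and $u$ are as in Theorem \ref{Tmain}, $\Gamma=\partial\Omega$, and $u$ is extended by zero. Points of the plane are written $p=(x,y)=x+iy$, and $z$ is the height. We put $W=\sqrt{1+|\nabla u|^2}$ and denote the mean curvature operator by $\M$. Let $\Sigma$ be the graph of $u$ over $\overline\Omega$, with upward unit normal $N=(N_1,N_2,N_3)$ and second fundamental form $A$. The equation reads $\dv_\Sigma N=f(z)$.

Near a point of $\Gamma$, after a rotation, $\Sigma$ is a $C^1$ graph $y=h(x,z)$, $z\ge0$. The function $h$ is a weak solution of the conormal problem
\begin{equation}\label{hod}
\M h=f(z),\qquad h_z=\cos\alpha\,\sqrt{1+|\nabla h|^2}\ \text{ on }\{z=0\}.
\end{equation}
Hence $\Gamma$ and $u$ are locally $C^{2,1/2}$ up to the boundary, with local estimates in terms of a $C^1$ bound for $h$ (see \cite{GT,Lieberman} and \cite[Lemma 3.1]{LS}).

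To include limits of graphs, we call \emph{capillary surface} any connected, complete, oriented, immersed $C^2$ surface $M\subset\{z\ge0\}$ with nonempty boundary such that
\[
\dv_MN=f(z),\quad N_3\ge0\ \text{ on }M,\qquad z=0,\quad N_3=\cos\alpha\ \text{ on }\partial M .
\]
For functions on $M$, the operators $\nabla$ and $\Delta$ are the intrinsic ones. We recall the formulas
\begin{equation}\label{lap}
\Delta\phi=\operatorname{tr}_MD^2\phi-f(z)\,\partial_N\phi,\qquad \Delta N=\nabla\big(f(z)\big)-|A|^2N .
\end{equation}
The first holds for smooth $\phi$ on $\R^3$, and the second holds weakly. Define
\[
P=G(z)-N_3,\qquad \sigma=1-N_3^2 .
\]
Note that $P=0$ on $\partial M$. Where $\sigma>0$, write $N=(-\sin\psi\,e^{i\theta},\cos\psi)$ with $0<\psi\le\pi/2$. On $\Sigma$, the angle $\theta$ is the argument of $\nabla u$. It is only locally defined, but $d\theta$ is a closed form. The vectors
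\[
\eta=(\cos\psi\,e^{i\theta},\sin\psi),\qquad \tau=(ie^{i\theta},0)
\]
form a positive orthonormal frame. We parametrize $\partial M$ by arc length with the induced orientation. Its unit tangent is then $-\tau=e^{i\omega}$, with $\omega=\theta-\pi/2$.

\begin{lemma}\label{CR}
Where $\sigma>0$ we have $P_\eta=-\sigma\theta_\tau$ and $P_\tau=\sigma\theta_\eta$. In particular
\[
|\nabla P|=\sigma|\nabla\theta|,\qquad d\theta\wedge dP=\sigma|\nabla\theta|^2\,dA,\qquad P_\eta=\sigma\omega'\ \text{ on }\partial M .
\]
\end{lemma}

\begin{proof}
We have $dN=-\eta\,d\psi-\sin\psi\,\tau\,d\theta$. This map is symmetric with trace $f(z)$, so $\psi_\tau=\sin\psi\,\theta_\eta$ and $\psi_\eta+\sin\psi\,\theta_\tau=-f(z)$. Insert these in $P_\tau=\sin\psi\,\psi_\tau$ and $P_\eta=\sin\psi\,(f(z)+\psi_\eta)$.
\end{proof}

Next we describe the surfaces with straight boundary. Extend $f$ by $f(0)$ on $(-\infty,0)$, and let the \emph{profile} be the solution of
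\[
Y'=\cos\Psi,\quad Z'=\sin\Psi,\quad \Psi'=-f(Z),\qquad (Y,Z,\Psi)(0)=(0,0,\alpha).
\]
It satisfies $\cos\Psi=G(Z)$.

\begin{lemma}\label{profile}
Let $M$ be a capillary surface whose boundary is the $x$-axis, with $\omega=0$. Then $M$ is the cylinder $\{(x,Y(s),Z(s)):x\in\R,\ s\ge0\}$. Moreover, $Z$ increases to some $L\in(0,\infty]$, and
\begin{equation}\label{Gcond}
0\le G<1\ \text{ on }[0,L),\qquad G(L)=1\ \text{ if }L<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write two surfaces of mean curvature $f(z)$ locally as graphs over the same plane. The difference solves a linear elliptic equation with Lipschitz leading coefficients and bounded lower order ones. A solution of such an equation with zero Cauchy data on a segment vanishes identically \cite{AKS}. So $M$ and the cylinder agree near the axis. By completeness they continue to agree for all $s$: indeed $\cos\Psi=N_3\ge0$ gives $Y>0$, so $\partial M$ is never met again. In particular $\cos\Psi\ge0$ and $Z\ge0$ for all $s\geq 0$.

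If $\Psi(s_0)=0$, then $Z$ is even about $s_0$ and changes sign at $2s_0$. Hence $0<\Psi\le\pi/2$. Finally, if $L<\infty$, then $Z'=\sqrt{1-G(Z)^2}$ must tend to zero.
\end{proof}

\section{Moving planes and geometry of the boundary}\label{s3}

In this section we extract from the moving plane method the information on $\Gamma$ that we need. Let $\gamma:\R\to\Gamma$ be the arc length parametrization with $\Omega$ on its left, so that $\gamma'=e^{i\omega}$.

Given a unit vector $e$ and $\lambda\in\R$, a point $p\in\overline\Omega$ with $p\cdot e\le\lambda$ is called \emph{$(e,\lambda)$-good} if
\[
\partial_eu(p)>0\qquad\text{and}\qquad u(p+se)>u(p)\ \text{ for }0<s\le2(\lambda-p\cdot e).
\]

\begin{lemma}\label{MP}
Let $H=\{p\cdot e<\lambda\}$. Let $S\subset\overline\Omega$ be compact, possibly empty, and suppose that all points of $S\cap\overline H$ are $(e,\lambda)$-good. If $D$ is a bounded component of $(\Omega\cap H)\setminus S$, then all points of $\overline D$ are $(e,\lambda)$-good.
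\end{lemma}

\begin{proof}
This is the argument of \cite[Theorem 2]{Serrin}. Let $I$ be the set of $\mu\le\lambda$ such that all $p\in\overline D$ with $p\cdot e\le\mu$ are $(e,\mu)$-good. It is a half-line, open in $(-\infty,\lambda]$ by compactness. So it suffices to show that $\mu=\sup I$ belongs to $I$. Let $p^\mu$ be the mirror image of $p$ in the line $\ell=\{p\cdot e=\mu\}$, and let $w(p)=u(p^\mu)-u(p)$. We must prove that $w>0$ on $\overline D\cap\{p\cdot e<\mu\}$ and that $\partial_eu>0$ on $\overline D\cap\ell$. Both inequalities hold at points of $S$.

On a component $D'$ of $D\cap\{p\cdot e<\mu\}$ we have $w\ge0$. Thus the mirror image of $D'$ lies in $\Omega$, and $w$ solves a linear elliptic equation with bounded coefficients. If $w\equiv0$ in $D'$, then $\partial D'$ misses $S$ and lies in $\Gamma\cup\ell$. Then $\overline{D'}$ and its mirror image cover $\Omega$, which is impossible because $\Omega$ is unbounded. So $w>0$ in every $D'$.

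Let $p\in\overline D\setminus S$. If $p\in\Gamma$, $p\cdot e<\mu$ and $w(p)=0$, the Neumann condition gives $\nabla w(p)=0$, contrary to Hopf's lemma. If $p\in\ell\cap\Omega$, Hopf's lemma gives $\partial_eu(p)>0$. Finally let $p\in\ell\cap\Gamma$. If $\partial_eu(p)<0$, the same inequality holds at nearby points of $D\cap\{p\cdot e<\mu\}$, contrary to the definition of $\mu$. If $\partial_eu(p)=0$, then $\ell$ is orthogonal to $\Gamma$, and the boundary conditions make $w$, $\nabla w$ and $D^2w$ vanish at $p$. Serrin's corner lemma \cite[Lemma 2]{Serrin} excludes this, since $w>0$ in the corner.
\end{proof}

The next two facts were observed for the Laplacian in \cite[Section 2]{RRS}.

\begin{lemma}\label{ray}
Let $p\in\Gamma$.
\begin{enumerate}
\item[i)] The open inner normal ray at $p$ is contained in $\Omega$.
\item[ii)] A path in $\overline\Omega\cap B_R(p)$ starting at $p$ meets $\Gamma$ only in the component of $\Gamma\cap B_R(p)$ that contains $p$.
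\end{enumerate}
\end{lemma}

\begin{proof}
If the ray first met $\Gamma$ at $q$, the segment $[p,q]$ would cut off a bounded part of $\Omega$. One of the two half-planes $H$ bounded by the normal line would then contain a bounded component of $\Omega\cap H$ with $p$ in its closure. Lemma \ref{MP} would give $\partial_eu(p)>0$ for a vector $e$ tangent to $\Gamma$, which is false.

For ii), suppose the path meets another component $J$. Then $J$ separates the disc, and $p$ lies on the side of $J$ that faces $\Omega$. The inner normal ray at a point of $J$ nearest to $p$ passes through $p$, contrary to i).
\end{proof}

For $s\le t$, let $\beta(s,t)$ be the continuous argument of $\gamma(t)-\gamma(s)$ with $\beta(t,t)=\omega(t)$. Lemma \ref{ray} i) says that
\begin{equation}\label{chord}
\beta(s,t)-\omega(s)\in\big(-\tfrac{3\pi}2,\tfrac\pi2\big),\qquad \omega(t)-\beta(s,t)\in\big(-\tfrac{3\pi}2,\tfrac\pi2\big).
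\end{equation}
In particular, the oscillation of $\omega$ is at most $3\pi$. Moreover,
\begin{equation}\label{mean}
\min_{[s,t]}\omega\le\beta(s,t)\le\max_{[s,t]}\omega .
\end{equation}
Indeed, $\partial_s\beta=\sin(\beta-\omega(s))/|\gamma(t)-\gamma(s)|$. If the upper bound failed, then by \eqref{chord} the function $\beta(\cdot,t)$ would increase on $[s,t]$, contrary to $\beta(t,t)=\omega(t)$. The lower bound is symmetric. The same formula and its analogue for $\partial_t\beta$ show that the numbers
\[
\beta_+=\limsup_{t\to+\infty}\beta(s,t),\qquad \beta_-=\liminf_{s\to-\infty}\beta(s,t)
\]
do not depend on the fixed variable. By \eqref{chord},
\begin{equation}\label{range}
\beta_+-\tfrac\pi2\le\omega\le\beta_-+\tfrac\pi2,\qquad \limsup_{t\to+\infty}\omega(t)\le\beta_++\tfrac\pi2 .
\end{equation}

The normal ray at $\gamma(t)$ cuts $\Omega$ in two parts. We denote by $\Omega^+_t$ the one bounded by the ray and $\gamma([t,\infty))$.

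\begin{lemma}\label{sector}
Fix $t\in\R$ and $r>0$. Suppose that $\beta(t,t')<\vartheta<\beta(t'',t)+\pi$ for all $t''<t<t'$ such that $\gamma(t')$ and $\gamma(t'')$ lie at distance $r$ from $\gamma(t)$. Then $\gamma(t)+re^{i\vartheta}\in\Omega$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\vartheta<\omega(t)+\pi/2$. Follow the circle of radius $r$ about $\gamma(t)$ clockwise, from the normal ray to the angle $\vartheta$. This arc enters $\Omega_t^+$ and does not meet $\partial\Omega_t^+$ again.
\end{proof}

\begin{lemma}\label{length}
The length of $\Gamma\cap B_R$ is at most $CR$ for $R\ge1$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the end $t\to+\infty$. Rotate so that $\beta_+=0$. By \eqref{range}, there is $t_0$ with $-\frac\pi2\le\omega\le\frac\pi2+\frac\pi{24}$ on $[t_0,\infty)$. Let $J=\{t\ge t_0:\gamma(t)\in B_R\}$ and $J'=\{t\in J:\omega(t)\le-\pi/3\}$.

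For $s\in J'$ and $t>s$, \eqref{chord} and \eqref{mean} give $-\pi/2\le\beta(s,t)<\pi/6$. So the function $\gamma\cdot e^{-i\pi/4}$ is injective on $J'$. Its derivative there is at least $1/\sqrt2$, whence $|J'|\le2\sqrt2R$. On $J\setminus J'$ we have $\cos(\omega-\frac\pi{12})\ge\cos\frac{11\pi}{24}>0$. Finally, the divergence theorem for a constant field in $\Omega_{t_0}^+\cap B_R$ gives $\int_J\cos(\omega-\frac\pi{12})\le(2\pi+2)R$. Therefore $|J|\le CR$.
\end{proof}

\section{A Modica type estimate and a Liouville theorem}\label{s4}

The result of this section will be applied twice: to a blow-up limit, and to $\Sigma$ itself.

\begin{proposition}\label{Liouville}
Let $M$ be a capillary surface with $\sup_MG(z)<1$, whose intrinsic balls of radius $R$ about a fixed point have area $O(R^2)$. Suppose that $\partial M$ is a single noncompact curve, and is a $C^1_{\rm loc}$ limit of curves satisfying \eqref{chord}. Then $P\le0$ and $\partial M$ is a straight line.
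\end{proposition}

Fix $\delta\in(0,1/2)$ with $G(z)\le1-2\delta$ on $M$. Where $P\ge-\delta$ we have $N_3\le1-\delta$, and hence $\sigma\ge\delta$.

\begin{lemma}\label{energy}
Let $M$ be any capillary surface on which $G(z)\le1-2\delta$. For $a\in\{0,\delta\}$ and every compactly supported Lipschitz function $\zeta$,
\[
\int_M(P+a)_+|\nabla\theta|^2\zeta^2\le C\int_M|\nabla\zeta|^2+Ca^2\Big|\int_{\partial M}\zeta^2\omega'\Big|,\qquad C=C(\delta).
\]
\end{lemma}

\begin{proof}
Stokes' theorem for $(P+a)_+^2\zeta^2\,d\theta$ and Lemma \ref{CR} give
\[
2\int_M(P+a)_+\sigma|\nabla\theta|^2\zeta^2=2\int_M(P+a)_+^2\zeta\,d\zeta\wedge d\theta-a^2\int_{\partial M}\zeta^2\omega' .
\]
Now use $P+a\le1$, $\sigma\ge\delta$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Liouville}]
By the area growth, there are logarithmic cutoff functions $0\le\zeta_j\le1$ with $\zeta_j\to1$ and $\int_M|\nabla\zeta_j|^2\to0$. Lemma \ref{energy} with $a=0$ gives $\nabla\theta=0$, hence $\nabla P=0$, on $\{P>0\}$. So $P_+$ is constant, and $P\le0$.

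By Lemma \ref{CR}, $\omega'\le0$ on $\partial M$. As $\omega$ is bounded, $\omega'$ is integrable. Lemma \ref{energy} with $a=\delta$ now gives $\int_M(P+\delta)_+|\nabla\theta|^2<\infty$. Thus the function $\Phi=(P+\delta)_+^2e^{i\theta}$, which is globally defined, has finite Dirichlet integral. Consequently
\[
\delta^2\int_{\partial M}d(e^{i\theta})=\lim_j\int_{\partial M}\zeta_j\,d\Phi=\lim_j\int_Md\zeta_j\wedge d\Phi=0 .
\]
So the unit tangent of $\partial M$ has the same limit at both ends. For large $t$, the tangents at $-t$ and $t$, and the chord joining these points, have almost the same direction. This remains true for the approximating curves. The two angles in \eqref{chord}, with $s=-t$, are then close to $2\pi\mathbb Z$, and therefore close to $0$. Their sum is $\omega(t)-\omega(-t)$. Hence $\omega(+\infty)=\omega(-\infty)$, and the monotone function $\omega$ is constant.
\end{proof}

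\section{Boundedness of the curvature and compactness}\label{s5}

The main estimate of this section is the following.

\begin{proposition}\label{curv}
For every $T>0$, $|A|$ is bounded on $\Sigma\cap\{z\le T\}$. In particular, $\omega'$ is bounded.
\end{proposition}

We first show that the slope is bounded at small heights, using Korevaar's barrier \cite{Korevaar}.

\begin{lemma}\label{low}
There are $r_0,c_0>0$ such that $N_3\ge c_0$ on $\Sigma\cap\{z\le r_0\}$. Moreover, the length of $\Gamma\cap B_r(p)$ is at most $Cr$ for all $p\in\Gamma$ and $r\le c_0r_0/2$.
\end{lemma}

\begin{proof}
Let $\Lambda$ bound $|f|$ and the Lipschitz constant of $f$ on $[0,1]$. Put $K=96$ and $c=e^{-K}\min\{\cos\alpha,1/20\}$. Choose $r_0\le1/2$ with $3\Lambda r_0\le1$ and $\Lambda r_0^2\le c$. Given $(p_0,z_0)\in\Sigma$ with $z_0\le r_0$, set
\[
\phi=1-\frac{|p-p_0|^2}{r_0^2}-\frac z{2r_0},\qquad b=c\,(e^{K\phi}-1).
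\]
The open set $O=\{b>N_3\}\subset\Sigma$ is bounded, and its closure misses $\Gamma$. In $O$ we have $\phi>0$ and $N_3<1/20$, so $|\phi_\eta|\ge1/(4r_0)$. By \eqref{lap}, $\Delta\phi\ge-5/r_0^2$ and $\Delta N_3\le\Lambda$ there. Hence
\[
\Delta b\ge cK\Big(\frac K{16}-5\Big)r_0^{-2}\ge\Lambda\ge\Delta N_3\quad\text{in }O .
\]
By the maximum principle $O$ is empty. Thus $N_3(p_0,z_0)\ge c_0:=c\,(e^{K/2}-1)$.

It follows that $u\le r_0$ in $B_{2r}(p)$, for $p$ and $r$ as in the statement. For a cutoff function $\chi$ supported in this disc, the equation gives
\[
\sin\alpha\int_\Gamma\chi=\int_\Omega\Big(f(u)\chi-\frac{\nabla u\cdot\nabla\chi}{W}\Big).
\]
This proves the length bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curv}]
Suppose $|A|(q_k)\to\infty$ with $z(q_k)\le T$. Let $q_k'$ maximize $(1-|q-q_k|)|A|(q)$ on $\Sigma\cap\overline B_1(q_k)$, and dilate $\Sigma$ about $q_k'$ by the factor $|A|(q_k')$. The new surfaces satisfy $|A|\le2$ on larger and larger balls, and their mean curvatures tend to zero in the Lipschitz norm. By the interior estimates and those for \eqref{hod}, a subsequence converges in the pointed $C^2$ sense. The limit is a connected complete minimal surface $M$ with $N_3\ge0$, and with $|A|=1$ at one point.

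A complete minimal surface without boundary whose Gauss map omits an open set is a plane \cite{Osserman}. So $\partial M\neq\emptyset$, and after a vertical translation $M$ is a capillary surface for the nonlinearity $0$. For this nonlinearity $G\equiv\cos\alpha<1$. By Lemma \ref{low}, intrinsic balls of radius $R$ in $M$ are limits of pieces of graphs with $N_3\ge c_0$, so their area is at most $\pi R^2/c_0$.

Two points of $\partial M$ at intrinsic distance less than $R$ are limits of points on the dilated copies of $\Gamma$. By Lemmas \ref{ray} ii) and \ref{low}, these are joined by boundary arcs of length at most $CR$. Hence $\partial M$ is connected. It is noncompact because $\Gamma$ has no compact component. By Proposition \ref{Liouville} and Lemma \ref{profile}, $M$ is a half-plane, which is a contradiction. The last assertion follows from $|\omega'|\sin\alpha\le|A|$.
\end{proof}

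Let now $(\Omega_k,u_k)$ be images of $(\Omega,u)$ under direct rigid motions, with boundary curves parametrized so that $\gamma_k(0)=0$. After passing to a subsequence, $\gamma_k\to\gamma_\infty$ and $\omega_k\to\omega_\infty$ locally uniformly. We call the sequence \emph{graphical} if $|\omega_\infty|\le\pi/2$ and the abscissa of $\gamma_\infty(t)$ tends to $\pm\infty$ as $t\to\pm\infty$. In this case $\gamma_\infty$ traces an entire graph $\Gamma_\infty$, possibly with vertical segments. Let $\Omega_\infty$ be the open region above it, and put
\[
E_k=\{(p,z):p\in\Omega_k,\ z<u_k(p)\}.
\]

\begin{proposition}\label{compact}
For a graphical sequence, every compact subset of $\Omega_\infty$ lies in $\Omega_k$ for large $k$. Along a subsequence, $E_k$ converges locally in $\Omega_\infty\times\R$ to an open set $E$. Its relative boundary $\partial E$ is an embedded $C^2$ surface, and $\Sigma_k\to\partial E$ locally in $C^2$ with multiplicity one. The convergence holds up to $\Gamma_\infty$. The component $\Sigma_\infty$ of $\partial E\cup\Gamma_\infty$ that contains $\Gamma_\infty$ is a properly embedded capillary surface with boundary $\Gamma_\infty$.
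\end{proposition}

\begin{proof}
Let $Q\subset\Omega_\infty\cap B_R$ be compact and path connected, with an interior point on the normal ray of $\Gamma_\infty$ at $0$. For large $k$, the normal ray of $\Gamma_k$ at $0$ meets $Q$. If $Q\not\subset\Omega_k$, then by Lemma \ref{ray} the component of $\Gamma_k\cap B_R$ through $0$ meets $Q$. This is impossible for large $k$, since $\gamma_\infty$ leaves $\overline B_R$ in both directions and avoids $Q$.

Near $\Gamma_\infty$ the slopes are bounded by Lemma \ref{low}, and the convergence follows from the estimates for \eqref{hod}. By Proposition \ref{curv}, each point of $\Sigma_k$ in a compact subset of $\Omega_\infty\times\R$ is the centre of a sheet of fixed size with bounded $C^{2,1/2}$ norm. It remains to show that two different sheets cannot accumulate at one point $q$.

Suppose that they do. Being disjoint, they have the same limiting tangent plane at $q$. We may take them consecutive, and then their limiting normals are opposite. Since $N_3\ge0$ on both, the tangent plane is vertical. After a horizontal rigid motion, $q=(0,0,z_0)$ and the sheets are graphs $y=h_k^1(x,z)<h_k^2(x,z)$. Their limits $h^1\le h^2$ vanish at $(0,z_0)$ together with their gradients.

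If the region between the sheets lies outside $E_k$, then $h^1_z\le0\le h^2_z$. This forces $h^1(0,z)=h^2(0,z)=0$ for $z<z_0$ in an interval of fixed length. The same configuration therefore occurs at these lower points. Iterating, we reach a height below $r_0$, where Lemma \ref{low} forbids vertical tangent planes.

If the region lies inside $E_k$, then $h^2_z\le0\le h^1_z$. Iterating upwards, we find the same configuration at $(0,0,z)$ for every $z\ge z_0$. At each of these points $h^2-h^1$ has a minimum equal to zero, while $\M h^1=f(z)=-\M h^2$. Hence $f\le0$ on $[z_0,\infty)$. So the field $\nabla u_k/W_k$ has nonnegative divergence in
\[
\{|x|<\rho,\ h_k^1(x,z_0)<y<h_k^2(x,z_0)\}\subset\{u_k>z_0\}.
\]
For small $\rho$, its outward flux is at most $-\rho$ through each of the two level curves, and at most $C\rho^2+o(1)$ through each of the other two sides. This is a contradiction.
\end{proof}

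\section{Building a parallel solution}\label{s6}

We now show that a graphical limit is flat, as soon as slightly tilted lines cut off bounded regions on each side.

\begin{proposition}\label{tilt}
Consider a graphical sequence with $|\omega_\infty(0)|<\pi/2$. Suppose that for all $\eps,\rho>0$ and all large $k$ there are $s_k<0<t_k$ with
\begin{equation}\label{H}
|\gamma_k(s_k)|>\rho,\quad|\gamma_k(t_k)|>\rho,\quad\beta_k(s_k,0)\le\eps,\quad\beta_k(0,t_k)\ge-\eps .
\end{equation}
Then $\Gamma_\infty$ is a straight line.
\end{proposition}

\begin{proof}
Let $\Sigma^\circ=\Sigma_\infty\setminus\Gamma_\infty$. For $q=(x,y,z)$ put $q^\lambda=(x,2\lambda-y,z)$, and consider the property
\[
(R_\lambda)\qquad [q,q^\lambda]\subset\overline E\quad\text{for all }q\in\Sigma^\circ\text{ with }y(q)<\lambda .
\]
A point $q\in\Sigma_\infty$ with $y(q)\le\lambda$ is called \emph{$\lambda$-good} if $N_2(q)<0$ and $(q,q^\lambda]\subset E$. Note that $N_2(0)=-\sin\alpha\cos\omega_\infty(0)<0$. Note also that $\partial E\subset\{z\ge0\}$, so $N_3=1$ at any point of $\partial E$ of height zero.

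\medskip
\noindent\textbf{Step 1.} \emph{Let $\lambda\ge0$. Suppose that a path in $\Sigma^\circ\cup\{0\}$ joins $0$ to a point with $y>\lambda$, and that all its points with $y\le\lambda$ are $\lambda$-good. Then $(R_{\lambda'})$ holds for some $\lambda'>\lambda$.}

Approximate the path by paths in $\Sigma_k$ starting at $0$, and let $S_k\subset\overline\Omega_k$ be their projections. There is $\lambda'>\lambda$ such that, for large $k$ and all unit vectors $e$ near $e_2=(0,1)$, the endpoint of $S_k$ satisfies $p\cdot e>\lambda'$ and every $p\in S_k$ with $p\cdot e\le\lambda'$ is $(e,\lambda')$-good for $u_k$. Indeed, otherwise we would obtain in the limit a point $q$ of the path with $y(q)\le\lambda$, and a sequence of increments $s$ violating the definition. If these stay away from zero, they contradict $(q,q^\lambda]\subset E$. If they tend to zero, they contradict $N_2(q)<0$, because the convergence has multiplicity one.

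Fix $q\in\Sigma^\circ$ with $y(q)<\lambda'$, and points $(p_k,u_k(p_k))\to q$. For small $\eps>0$ let
\[
e^\pm=e^{i(\pi/2\mp2\eps)},\qquad H^\pm=\{p\cdot e^\pm<\lambda'\},
\]
so that $p_k\in H^+\cap H^-$ for large $k$. We claim that $p_k$ is $(e^+,\lambda')$-good or $(e^-,\lambda')$-good. We may assume $p_k\notin S_k$.

The normal ray of $\Gamma_k$ at $0$ has direction $\vartheta_k=\omega_k(0)+\pi/2\in(3\eps,\pi-3\eps)$. By Proposition \ref{compact}, we can fix $\rho>\lambda'/\sin\eps$ such that $p_k$ is joined to this ray within $\Omega_k\cap B_\rho$ for large $k$. Take $s_k,t_k$ as in \eqref{H}. By \eqref{chord}, the polar angle of $\gamma_k(t_k)$ lies in $[-\eps,\vartheta_k)$, and that of $\gamma_k(s_k)$ lies in $(\vartheta_k,\pi+\eps]$. Join these two points to $m=2\rho e^{i\vartheta_k}$ by paths $a^+$ and $a^-$ respectively, lying in $\{|p|>\rho\}$ and having strictly monotone polar angle. Then $a^\pm$ avoids $H^\pm$. The segment $b$ from $m$ to the endpoint of $S_k$ avoids $H^+\cup H^-$.

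Let $C^\pm$ be the loop that follows $\Gamma_k$ from $0$ to the initial point of $a^\pm$, then $a^\pm$, then $b$, and then $S_k$ backwards. The cycle $C^+-C^-$ consists of $\gamma_k([s_k,t_k])$, $a^+$ and $-a^-$. It crosses the open normal ray exactly once, at $m$, and it avoids $\Omega_k\cap B_\rho$. So its winding number about $p_k$ is $1$. Hence one of the two loops, say $C^+$, has nonzero winding number about $p_k$. Since $C^+$ is disjoint from $(\Omega_k\cap H^+)\setminus S_k$, the component of this set containing $p_k$ is bounded. Lemma \ref{MP} proves the claim. Letting $k\to\infty$ and then $\eps\to0$, we obtain $[q,q^{\lambda'}]\subset\overline E$.

\medskip
\noindent\textbf{Step 2.} \emph{Suppose $(R_\lambda)$ holds with $\lambda>0$. Then $0$ and all points of $\Sigma^\circ\cap\{y<\lambda\}$ are $\lambda$-good. Moreover, $N_2<0$ on the closure of $\Sigma^\circ\cap\{y<\lambda\}$ in $\Sigma^\circ$.}

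Clearly $N_2\le0$ on $\Sigma^\circ\cap\{y<\lambda\}$. By \eqref{lap},
\[
\Delta N_2+\big(|A|^2+f'(z)N_3\big)N_2=0
\]
weakly, so on each component either $N_2<0$ or $N_2\equiv0$. In the second case the component contains a segment in the direction $-e_2$ that ends on $\Gamma_\infty$. This segment has height zero, so $N_3=1$ along it, whereas $N_3=\cos\alpha$ on $\Gamma_\infty$. Therefore $N_2<0$.

We claim that, for $\mu\le\lambda$,
\begin{equation}\label{strict}
q^\mu\notin\partial E\qquad\text{for all }q\in\Sigma^\circ\cap\{y<\mu\}.
\end{equation}
If $q^\mu\in\partial E$, the mirror image of $\Sigma^\circ$ touches $\partial E$ at $q^\mu$ from within $\overline E$. The two normals agree there, because $[q,q^\mu]\subset\overline E$. By the strong comparison principle, the two surfaces coincide near $q^\mu$. So the set where \eqref{strict} fails is open and closed in $\Sigma^\circ\cap\{y<\mu\}$.

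Now follow the curve $\Sigma_\infty\cap\{x=x(q)\}$ downwards from such a point $q$. Since $N_2<0\le N_3$, the coordinate $y$ does not increase. The curve thus stays in a compact subset of $\{y<\mu\}$, and ends at a point $q_0\in\Gamma_\infty$. Then $q_0^\mu$ is a point of $\partial E$ of height zero with $N_3=\cos\alpha$, which is impossible. This proves \eqref{strict}.

Similarly, $0^\mu\in E$ for $0<\mu\le\lambda$. Otherwise $\partial E$ would have a horizontal tangent plane at $0^\mu$, while $\overline E$ contains the mirror image of $\Sigma^\circ$, which rises from $0^\mu$ at the angle $\alpha$.

Finally, let $q\in\Sigma^\circ$ with $y(q)=\lambda$ and $N_2(q)=0$. Write $\Sigma^\circ$ near $q$ as the graph of a function $v(\xi,y)$ over its tangent plane, with $E$ below it. By $(R_\lambda)$, the function $v(\xi,2\lambda-y)-v(\xi,y)$ is nonnegative for $y<\lambda$. It solves a linear elliptic equation, and it vanishes at $q$ with its gradient. By Hopf's lemma it vanishes identically, contrary to \eqref{strict}.

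\medskip
\noindent\textbf{Step 3.} \emph{We have $N_2<0$ on $\Sigma^\circ$, and the projection of $\Sigma^\circ$ to the $(x,z)$-plane is injective.}

Let $\Sigma^*$ be the component of $\Sigma^\circ\cap\{N_2<0\}$ adjacent to $0$, and let $\Lambda=\sup_{\Sigma^*}y\in(0,\infty]$. Step 1, applied with $\lambda=0$ to a short arc leaving $0$ in the direction $\eta$, gives $(R_\lambda)$ for some $\lambda>0$. If $(R_\lambda)$ holds with $0<\lambda<\Lambda$, then by Step 2 we can apply Step 1 to any path in $\Sigma^*\cup\{0\}$ from $0$ to $\{y>\lambda\}$. As $(R_\lambda)$ is preserved under increasing limits, it holds for all finite $\lambda\le\Lambda$.

A point in the closure of $\Sigma^*$ in $\Sigma^\circ$ is either a limit of points with $y<\Lambda$, or a limit of open pieces of $\Sigma^*$ contained in the plane $\{y=\Lambda\}$. In the first case $N_2<0$ by Step 2, and in the second $N=-e_2$. Hence $\Sigma^*=\Sigma^\circ$. If $q_1,q_2\in\Sigma^\circ$ had the same projection and $y(q_1)<y(q_2)$, we would have $[q_1,q_2]\subset\overline E$. This contradicts $N_2(q_2)<0$.

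\medskip
\noindent\textbf{Step 4.} \emph{Let $T$ be the first height with $|G(T)|=3$, or $T=\infty$ if there is none, and let $\Sigma^T=\Sigma_\infty\cap\{z<T\}$. Then $\Sigma^T\cap B_R$ has area $O(R^2)$.}

This plays the role of the energy estimate of \cite{AC}. The tangent field $X=\nabla y+G(z)\,e_1\times N$ has components
\[
X=(-N_1N_2,\ 1-N_2^2-GN_3,\ N_2P).
\]
It is divergence free, because $\Delta y=-fN_2$, $\dv(e_1\times N)=0$ and $\nabla z\cdot(e_1\times N)=N_2$. On $\Gamma_\infty$ it is horizontal, hence tangent to $\Gamma_\infty$. Put $T'=\min\{T,R\}$ and
\[
\chi(x)=\min\{1,(2-|x|/R)_+\},\quad \phi(z)=\min\{1,(2-z/T')_+\},\quad l(y)=\min\{2R,(R-y)_+\}.
\]
The product $\chi\phi l$ has compact support in $\Sigma_\infty$, since $\Sigma_\infty$ lies over $\overline\Omega_\infty$. On this support $|G|$, and hence $|P|$, is bounded independently of $R$. Integrating $X\cdot\nabla(\chi\phi l)$, we get
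\[
\int_{\{|y|<R\}}\chi\phi\,(1-N_2^2-GN_3)\le CR\int|N_2|\,\big(|\chi'|\phi+\chi|\phi'|\big).
\]
By Step 3, the integral of $|N_2|$ over a set is the area of its projection to the $(x,z)$-plane. So the right side is $O(R^2)$, and so is $\int\chi\phi N_2^2$. Likewise $\int_{\{|y|<R\}}\chi N_3=O(R^2)$, because $E$ is a subgraph. This proves the claim.

\medskip
\noindent\textbf{Step 5.} \emph{Conclusion.}

By Step 3, $\sigma>0$ on $\Sigma_\infty$, and $\theta$ has a determination with values in $[0,\pi]$. Let $g=(1-|P|)_+$. It vanishes near $\{z=T\}$, where $|P|\ge2$. The form $g\,dP$ is closed and vanishes along $\Gamma_\infty$. For a cutoff function $\zeta$, Stokes' theorem for $\theta\zeta^2g\,dP$ and Lemma \ref{CR} give
\[
\int_{\Sigma^T}g\sigma|\nabla\theta|^2\zeta^2\le2\pi\int_{\Sigma^T}g\sigma|\nabla\theta||\nabla\zeta|\zeta .
\]
So the left side is at most $4\pi^2\int_{\Sigma^T}|\nabla\zeta|^2$. By Step 4, this tends to zero for logarithmic cutoff functions. Hence $\nabla\theta=0$ near $\Gamma_\infty$, and $\omega_\infty$ is constant.
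\end{proof}

We apply this along one end of $\Gamma$.

\begin{proposition}\label{flat}
Assume $\beta_+=0$. There are $t_k\to+\infty$, a number $\omega^*$, and a nonempty open interval $I$ compactly contained in $(0,\pi)\cap(\omega^*,\omega^*+\pi)$, such that $\omega(t_k+\cdot)\to\omega^*$ locally uniformly and
\[
\{\gamma(t_k)+re^{i\vartheta}:r>0,\ \vartheta\in I\}\subset\Omega .
\]
In particular, \eqref{Gcond} holds.
\end{proposition}

\begin{proof}
If $\omega(t)\to0$ as $t\to+\infty$, take any $t_k\to+\infty$ and $\omega^*=0$. Suppose this is not the case. By \eqref{mean}, $\liminf_{t\to+\infty}|\omega|=0$. So there are $t_k\to+\infty$ with $\omega(t_k)=c$, for a fixed $c$ with $0<|c|<\pi/2$. Translate $\gamma(t_k)$ to the origin. By \eqref{range}, $|\omega_\infty|\le\pi/2$. Condition \eqref{H} holds, because $\limsup_k\beta(0,t_k)\le0$ and $\limsup_{t\to+\infty}\beta(t_k,t)=0$ for each $k$.

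If the sequence is graphical, Proposition \ref{tilt} gives $\omega_\infty\equiv c$, and we take $\omega^*=c$. If it is not, $\cos\omega_\infty$ is integrable on a half-line. Being Lipschitz, $\omega_\infty$ then tends to $\pm\pi/2$ along that half-line. A diagonal argument gives a new sequence $t_k$ with $\omega^*=\pm\pi/2$.

For $s<t_k<t$, formulas \eqref{chord}--\eqref{range} give
\[
\beta(t_k,t)\le\min\Big\{\omega(t_k)+\tfrac\pi2,\ \sup_{[t_k,\infty)}\omega\Big\},\qquad \beta(s,t_k)+\pi\ge\max\big\{\omega(t_k)+\tfrac\pi2,\ \tfrac\pi2\big\}.
\]
Here the supremum is at most $\pi/2+o(1)$, and it is $o(1)$ if $\omega^*=0$. By Lemma \ref{sector}, for large $k$ we can take any $I$ compactly contained in the interval with endpoints $\pi/2$ and $\pi/2+\omega^*$, or in $(0,\pi/2)$ if $\omega^*=0$. After rotation by $-\omega^*$ the sequence is graphical, and Lemma \ref{profile} applies to $\Sigma_\infty$.
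\end{proof}

\section{Proof of the main result}\label{s7}

\begin{proof}[Proof of Theorem \ref{Tmain}]
By Lemma \ref{profile}, it suffices to prove that $\Gamma$ is a straight line.

Suppose first that $\beta_-\le\beta_+$. Rotate so that $\beta_-\le0\le\beta_+$, with strict inequalities if $\beta_-<\beta_+$. By \eqref{range}, $|\omega|\le\pi/2$. The abscissa of $\gamma(t)$ tends to $\pm\infty$ as $t\to\pm\infty$. This follows from \eqref{range} if $\beta_-<\beta_+$, and from the definition of $\beta_\pm$ if both vanish. Place the origin at a point of $\Gamma$ where $|\omega|<\pi/2$. The constant sequence is then graphical and satisfies \eqref{H}. By Proposition \ref{tilt}, $\Gamma$ is a line.

Suppose now that $\beta_->\beta_+$, and normalize so that $\beta_+=0$ and $\gamma(0)=0$. We show again that $\Gamma$ is a line, which in this case is a contradiction. By Proposition \ref{flat}, \eqref{Gcond} holds. We distinguish two cases.

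\medskip
\noindent\textbf{Case 1:} $\sup_{[0,L)}G=1$.

We use a sliding argument as in \cite{RRS,LS}, with explicit subsolutions in place of their variational solutions. By Lemma \ref{sector}, for every small $\eps'>0$,
\begin{equation}\label{far}
re^{i\vartheta}\in\Omega\qquad\text{if }\eps'\le\vartheta\le\pi+\beta_--\eps'\text{ and }r\ge r(\eps').
\end{equation}
This sector has opening larger than $\pi$. If $e_*$ is its bisector, then $p\cdot e_*$ attains its maximum over $\R^2\setminus\Omega$ at some $p_*\in\Gamma$. So $\Omega$ contains the half-plane $H_*=\{(p-p_*)\cdot e_*>0\}$, which is tangent to $\Gamma$ at $p_*$.

\emph{The subsolution.} Let $0<\delta<(1-\cos\alpha)/4$. Choose $T<L$ with $G(T)\ge1-\delta$, and put $\eps=\delta/(1+T)$. Let $m$ maximize $G(z)-2\eps z$ on $[0,T]$. Then $G(m)\ge1-3\delta$, so $m>0$ and $f(m)\ge2\eps$. On $[0,m]$ define
\[
G_\delta(z)=1+G(z)-G(m)+\eps(m-z).
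\]
We have $0\le G<G_\delta\le G+4\delta$ and $G_\delta(z)\le1-\eps(m-z)$. Hence $d(z)=\int_0^zG_\delta/\sqrt{1-G_\delta^2}$ is finite and strictly increasing on $[0,m]$. Let $R=2/\eps+d(m)$, and define $v\in C^1(\overline B_R)$ by
\[
v=m\ \text{ for }|p|\le2/\eps,\qquad v=d^{-1}(R-|p|)\ \text{ for }2/\eps\le|p|\le R .
\]
In the open annulus, $(1+|\nabla v|^2)^{-1/2}=G_\delta(v)$ and
\[
\M v=-G_\delta'(v)-\frac{\sqrt{1-G_\delta(v)^2}}{|p|}\ge-f(v)+\frac\eps2 .
\]
So a translate of $v$ cannot touch a solution from below at a point of the open annulus. Nor can it do so at a point of the closed inner disc. At such a point the solution would have zero gradient and nonnegative Hessian, contrary to $f(m)>0$. In particular, the inequality $v(\cdot-a)<u$ on $\overline B_R(a)$ is preserved as long as this closed disc moves continuously within $\Omega$.

\emph{The initial position.} Consider the sequence of Proposition \ref{flat}, rotated so that $\Omega_\infty=\{y>0\}$. Since $m<L$ and $G(m)>0$, the cylinder $\Sigma_\infty$ is non-vertical at some height slightly above $m$. So there is $y_1>0$ such that, for large $k$, $u_k>m$ on $[-R,R]\times\{y_1\}$. Move $a$ vertically from $(0,y_1-R)$ to $(0,y_1+R)$, and compare $v(\cdot-a)$ with $u_k$ on $\overline B_R(a)\cap\{y\ge y_1\}$. By Proposition \ref{compact}, all these sets lie in $\Omega_k$ for large $k$. There is no contact on $\{y=y_1\}$, where $u_k>m$, and none on $\partial B_R(a)$, where $v=0$. There is no interior contact either. Hence $v(\cdot-a)<u_k$ on the whole disc when $a=(0,y_1+R)$.

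\emph{Sliding.} Next move the disc, within a fixed compact subset of $\{y>0\}$, onto the bisector of the sector of Proposition \ref{flat} and inside that sector. Fix $k$ large and return to the original coordinates. Move the disc far out along the bisector, and then along a large circle into $H_*$, using \eqref{far}. We conclude that $v(\cdot-a)\le u$ for every disc $B_R(a)\subset H_*$.

Choose coordinates with $p_*=0$ and $H_*=\{y>0\}$. Taking $a=(x,R)$, we get $u(x,y)\ge d^{-1}(y)$ for $0\le y\le d(m)$. Let $\delta\to0$, and note that $m$ stays away from zero. We obtain $u(x,y)\ge\varphi(y)$ in a strip $\{0\le y<y_0\}$, where $z=\varphi(y)$ is the initial part of the profile. Both functions solve the equation in the strip, and they have the same value and gradient at the origin. By Hopf's lemma they coincide there. So $\Gamma$ is the line $\{y=0\}$.

\medskip
\noindent\textbf{Case 2:} $\sup_{[0,L)}G<1$.

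By \eqref{Gcond}, $L=\infty$ and $0\le G\le1-2\delta$ on $[0,\infty)$ for some $\delta>0$. In view of Proposition \ref{Liouville}, it suffices to prove that $\Sigma$ has quadratic area growth. For $R\ge1$ let
\[
\zeta=\Big(1-\frac{|p|+u}R\Big)_+,\qquad U=\{p\in\Omega:\zeta>0\},\qquad \mathcal A=\int_UW\,dp<\infty .
\]
We regard functions on $\Sigma$ also as functions on $\Omega$. By Lemma \ref{length} and the boundedness of $\omega$,
\[
\int_\Gamma\zeta\le CR,\qquad \Big|\int_\Gamma\zeta^2\omega'\Big|=\Big|\int_\Gamma(\zeta^2)'\omega\Big|\le C .
\]
The intrinsic gradient of $\zeta$ is at most $2/R$. So Lemma \ref{energy} with $a=\delta$ gives
\begin{equation}\label{en}
\mathcal E:=\int_{\Sigma\cap\{P>-\delta/2\}}\zeta^2|\nabla\theta|^2\le C\big(1+\mathcal A/R^2\big).
\end{equation}

Let $\chi=\chi(P)$ equal $0$ for $P\le-\delta/2$, equal $1$ for $P\ge-\delta/4$, and be affine in between. Since $G\ge0$,
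\begin{equation}\label{W}
W=\frac1{G-P}\le\frac4\delta\qquad\text{where }P\le-\frac\delta4 .
\end{equation}
The planar field $\xi=\nabla u/|\nabla u|=e^{i\theta}$ is defined on the support of $\chi$. It satisfies
\[
\dv\xi=\theta_\tau,\qquad \partial_\xi P=WP_\eta,\qquad \partial_\xi\zeta\le\frac{1-|\nabla u|}R\ \text{ in }U .
\]
Apply the divergence theorem to $\chi\zeta\xi$ in $\Omega$. By Lemma \ref{CR} and \eqref{W}, $|\partial_\xi\chi|\le C|\nabla\theta|$, so
\[
\frac1R\int_U\chi|\nabla u|\,dp\le\int_\Gamma\zeta+\frac{|U|}R+C\int_{U\cap\{P>-\delta/2\}}\zeta|\nabla\theta|\,dp\le CR+CR\sqrt{\mathcal E}.
\]
In the last step we used the Cauchy--Schwarz inequality, $|U|\le\pi R^2$ and $dp\le dA$. By \eqref{W} again, $W\le4/\delta+\chi|\nabla u|$ everywhere. Together with \eqref{en}, this gives
\[
\mathcal A\le CR^2+CR\sqrt{\mathcal A}.
\]
Hence $\mathcal A\le CR^2$. The intrinsic ball of radius $R/2$ about the origin lies over $U$, so Proposition \ref{Liouville} applies and $\Gamma$ is a line.
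\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $u$ is a solution, then by Theorem \ref{Tmain} and Lemma \ref{profile} the profile is the graph of a $C^2$ function on $[0,\infty)$. So $G(Z)=\cos\Psi\in(0,1)$ along it, $Y=\int_0^ZG/\sqrt{1-G^2}$, and $Y\to\infty$. This is \eqref{exist}. Conversely, assume \eqref{exist}. The formula in the statement defines a positive function of $y\in(0,\infty)$ with $W=1/G(u)$. Differentiating this identity gives the equation in \eqref{P}, and $G(0)=\cos\alpha$ gives the Neumann condition.
\end{proof}

\end{document}
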